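\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{parag}[lemma]{}

\newcommand{\SR}{\mathrm{S}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\SCu}{\mathrm{SCu}}
\newcommand{\Ped}{\mathrm{Ped}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\rel}{\mathrel{\rho}}
\newcommand{\relp}[1]{\mathrel{\rho^{#1}}}

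\title[Interpolation and continuity]{Interpolation, continuity, and the Cuntz semigroup of a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16D40, 06F05; Secondary 13C10, 46L05}

\begin{document}

\begin{abstract}
We determine how far the continuity theorem of Antoine, Ara, Bosa, Perera, and Vilalta for the Cuntz semigroup $\SR(R)$ of a ring can be extended. For each $k$ we introduce the $k$-normal rings, on which $\SR$ is a continuous functor into the category $\Cu$. Conversely, a class closed under matrix rings and ultraproducts on which $\SR$ takes values in $\Cu$ consists of $k$-normal rings for a single $k$. Examples include commutative domains of finite dimension and all C*-algebras, for which we prove that $\SR(A)\cong\Cu(A)$. We also show that $\SR(R)$ need not be an abstract $\Cu$-semigroup, even when $R$ is commutative, or noetherian and semilocal. Parallel results hold for the ambient semigroup $\Lambda(R)$.
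\end{abstract}

\maketitle

\section{Introduction}

The Cuntz semigroup $\SR(R)$ of a ring $R$ was defined by Antoine, Ara, Bosa, Perera, and Vilalta in \cite{Ring}. Its elements are classes of countably generated projective modules or, equivalently, classes of certain sequences of matrices. In the second picture it sits inside a larger semigroup $\Lambda(R)$. The model for this construction is the Cuntz semigroup $\Cu(A)$ of a C*-algebra $A$, which belongs to the category $\Cu$ and depends continuously on $A$; see \cite{CEI}. These two properties are what make it possible to compute $\Cu(A)$ from an inductive limit decomposition.

The corresponding properties for rings were studied in \cite{Ideals}. By Theorems~C and~D of that paper, $\Lambda$ is a continuous $\Cu$-valued functor on \emph{dense} rings, $\SR$ is one on \emph{left normal} rings, and the pair $\SCu=(\Lambda,\SR)$ is continuous on rings with both properties. It was left open whether $\SR(R)$ and $\Lambda(R)$ are always $\Cu$-semigroups \cite[Remark~2.4]{Ideals}, and whether the rings $C(X)$ are left normal \cite[Remark~7.5]{Ideals}. For a C*-algebra, $\Cu(A)$ is a retract of $\SR(A)$ by \cite[Theorem~C]{Ring}. Whether the two agree is recorded as an open problem by Ara, Perera, and Quingles in their recent work on rings of stable rank one \cite{APQ}.

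In this paper we answer these questions and find the optimal form of the continuity theorem. For matrices $a,b$ over $R$, write $a\lhd b$ if $ba=a$, and $a\precsim_0 b$ if $a=rbs$ with $r,s$ over the unitization of $R$. We call $R$ \emph{$k$-normal} if every chain $u_0\lhd\dots\lhd u_k$ admits a longer chain $v_0\lhd\dots\lhd v_{k+1}$ with $u_0\precsim_0v_0$ and $v_{k+1}\precsim_0u_k$. There is a similar notion of \emph{$k$-dense} ring; see \ref{par:knormal}. Left normal rings are $2$-normal, and the dense rings are the $1$-dense ones. As in \cite{Ideals}, we view $\Cu$ as the category of those semigroups with an auxiliary relation that satisfy the Cuntz axioms and in which this relation is the way-below relation; see \ref{par:Cu}.

\begin{thmintro}[cf. \ref{thm:cont} and \ref{thm:optimal}]\label{thmA}
\leavevmode
\begin{enumerate}[\rm (i)]
\item For every $k\geq1$, the functor $\SR$ is $\Cu$-valued and continuous on $k$-normal rings, and so is $\Lambda$ on $k$-dense rings. The functor $\SCu$ is continuous on rings with both properties.
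\item Let $\mathcal K$ be a class of rings closed under matrix rings and ultraproducts. Then $\SR$ takes values in $\Cu$ on $\mathcal K$ if and only if there is $k$ such that all rings in $\mathcal K$ are $k$-normal. The same holds for $\Lambda$ and $k$-dense rings.
\end{enumerate}
\end{thmintro}

Thus, on such classes, continuity is automatic once the values lie in $\Cu$. The $k$-normal rings themselves form such a class (Remark~\ref{rmk:firstorder}). We also give necessary and sufficient conditions for a single ring and for a single direct system; see Propositions~\ref{prp:single} and~\ref{prp:system}. The extension beyond left normality is already needed for very familiar rings.

\begin{thmintro}[cf. \ref{thm:comm} and \ref{exa:poly}]\label{thmB}
A commutative unital ring with Krull dimension at most $d$ and at most $m$ minimal primes is $(3d+1)(m+1)$-normal. The polynomial ring in two variables over a field is not left normal.
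\end{thmintro}

The isomorphism $\SR(R)/\SR(I)\cong\SR(R/I)$ was proved in \cite[Theorem~A]{Ideals} for quasipure ideals $I$. We isolate an equation, satisfied both by C*-algebras and by exchange rings, which gives left normality and makes this hypothesis on $I$ unnecessary. A related estimate identifies the two Cuntz semigroups of a C*-algebra, and settles the question on trace ideals raised in \cite[Remark~6.8]{Ideals}.

\begin{thmintro}[cf. \ref{prp:G}, \ref{thm:G}, \ref{thm:Cstar} and \ref{cor:Ped}]\label{thmC}
\leavevmode
\begin{enumerate}[\rm (i)]
\item Let $R$ be a C*-algebra, an exchange ring, or a ring $C(X)$. Then $R$ is left normal, and $\SR(R)/\SR(I)\cong\SR(R/I)$ for every two-sided ideal $I$.
\item For every C*-algebra $A$ there is a natural isomorphism $\SR(A)\cong\Cu(A)$. The trace ideals of projective $A$-modules are exactly the Pedersen ideals of the closed ideals of $A$.
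\end{enumerate}
\end{thmintro}

Finally, we show that the continuity theorem has no version valid for all rings, even if one is willing to change the invariant.

\begin{thmintro}[cf. \ref{exa:noeth}--\ref{thm:nogo}]\label{thmD}
\leavevmode
\begin{enumerate}[\rm (i)]
\item Axiom {\rm (O2)} fails in $\SR(R)$ for a prime noetherian semilocal ring, and for a commutative unital ring of Krull dimension at most one. It also fails in $\Lambda(R)$ for a suitable ring.
\item For a finite group $G$, the semigroup $\SR(\Z G)$ is an abstract $\Cu$-semigroup if and only if $G$ is solvable.
\item No continuous functor from rings to $\Cu$ agrees with $\SR$ on left normal rings.
\end{enumerate}
\end{thmintro}

Theorem~\ref{thmD} makes no assumption on the auxiliary relation, whereas the converse in Theorem~\ref{thmA} does. We do not characterize the rings for which $\SR(R)$ satisfies the Cuntz axioms with a different way-below relation. We do show that no unital right noetherian ring is of this kind (Theorem~\ref{thm:noeth}).

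\section{Preliminaries}

In this section we fix notation and collect what we use from \cite{Ring,Ideals}. Rings need not be unital, and $R^+=\Z\oplus R$ is the unitization of $R$. We write $M_\infty(R)$ for the infinite matrices with finitely many nonzero entries, and regard finite rectangular matrices as elements of it. The identity matrix of size $n$ is $1_n$.

\begin{parag}[Comparison of matrices]
Let $a,b\in M_\infty(R)$. We write $a\precsim_1b$ if $a=rbs$ with $r,s\in M_\infty(R)$, and $a\precsim_0b$ if this holds with $r,s\in M_\infty(R^+)$. The relation $\precsim_0$ is a preorder, and $a+b\precsim_0a\oplus b$. We write $a\lhd b$ if $ba=a$. This relation is transitive and implies $a\precsim_1b$, since $a=bba$. A \emph{chain of length $k$} is a sequence $u_0\lhd\dots\lhd u_k$ in $M_\infty(R)$.

The ring $R$ is \emph{dense} if $a\precsim_1b$ implies $a\precsim_1c\precsim_1b$ for some $c$. It is \emph{left normal} if $a\lhd b\lhd c$ implies $a\lhd d\lhd e\lhd c$ for some $d,e\in M_\infty(R)$. (In \cite{APQ} such rings are called stably left normal.)
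\end{parag}

\begin{parag}[The semigroups $\Lambda(R)$ and $\SR(R)$]\label{par:semigroups}
For $\precsim_1$-increasing sequences in $M_\infty(R)$, put $(x_n)\precsim(y_n)$ if each $x_n$ satisfies $x_n\precsim_1y_m$ for some $m$. Antisymmetrization gives the positively ordered monoid $\Lambda(R)$, with addition induced by $\oplus$. The submonoid $\SR(R)$ consists of the classes of sequences with $x_n\in M_\infty(R)x_{n+1}x_n$ for all $n$.

For $x=[(x_n)]$ we put
\[
x\dn=\{a\in M_\infty(R)\mid a\precsim_0x_n\text{ for some }n\}.
\]
This set is upward directed, and $x\leq y$ if and only if $x\dn\subseteq y\dn$. We say that $x$ is \emph{bounded by} $b$ if $a\precsim_0b$ for all $a\in x\dn$. The auxiliary relation of \cite[Remark~2.4]{Ideals} then reads: $x\prec y$ if $x$ is bounded by an element of $y\dn$. It is compatible with addition.

In both semigroups, an increasing sequence $(z_n)$ has a supremum, obtained by a diagonal process \cite[Proposition~2.13, Lemma~4.3]{Ring}, and
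\begin{equation}\label{eq:sup}
(\sup\nolimits_nz_n)\dn=\bigcup\nolimits_nz_n\dn .
\end{equation}
Ring homomorphisms induce maps that preserve addition, order, $\prec$, and these suprema \cite[Theorem~6.4]{Ideals}.
\end{parag}

\begin{parag}[The category $\Cu$]\label{par:Cu}
Write $x\ll y$ if, for every increasing sequence $(z_n)$ with $y\leq\sup z_n$, one has $x\leq z_n$ for some $n$. An \emph{abstract $\Cu$-semigroup} is a positively ordered monoid such that:
\begin{enumerate}
\item[(O1)] increasing sequences have suprema;
\item[(O2)] each element is the supremum of a $\ll$-increasing sequence;
\item[(O3)] $\ll$ is compatible with addition;
\item[(O4)] suprema of increasing sequences are compatible with addition.
\end{enumerate}
Both $\Lambda(R)$ and $\SR(R)$ satisfy (O1) and (O4), and $\prec$ implies $\ll$ by \eqref{eq:sup}. Following \cite[2.3]{Ideals}, we say that one of them \emph{belongs to $\Cu$} if it is an abstract $\Cu$-semigroup and $\prec$ equals $\ll$. For unital $R$, the semigroup $\Lambda(R)$ belongs to $\Cu$, and $\SR(R)$ does precisely when it is a sub-$\Cu$-semigroup of $\Lambda(R)$.
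\end{parag}

\begin{parag}[Limits in $\Cu$]\label{par:limits}
Let $(S_\lambda,f_{\mu,\lambda})$ be a direct system in $\Cu$. By \cite[Lemma~3.8]{TV}, a $\Cu$-semigroup $S$ with $\Cu$-morphisms $f_\lambda\colon S_\lambda\to S$ is its limit if and only if:
\begin{enumerate}[(a)]
\item $f_\mu f_{\mu,\lambda}=f_\lambda$ for $\mu\geq\lambda$;
\item if $x'\ll x$ in $S_\lambda$, $y\in S_\mu$ and $f_\lambda(x)\leq f_\mu(y)$, then $f_{\nu,\lambda}(x')\ll f_{\nu,\mu}(y)$ for some $\nu$;
\item if $x'\ll x$ in $S$, then $x'\leq f_\lambda(y)\leq x$ for some $\lambda$ and $y\in S_\lambda$.
\end{enumerate}
A functor is \emph{continuous} on a class of rings if it preserves the limits of all direct systems in that class.
\end{parag}

\section{Interpolation and continuity}

In this section we prove Theorem~\ref{thmA}. We first describe $\SR(R)$ by means of a transitive relation on matrices, so that $\Lambda(R)$ and $\SR(R)$ can be treated together.

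\begin{parag}[The relation $\sqsubset$]
For $a,b\in M_\infty(R)$, write $a\sqsubset b$ if there are $p,y,u\in M_\infty(R)$ with
\[
a=pu\quad\text{and}\quad u=ybu.
\]
Then $a=(py)bu$, so $\sqsubset$ implies $\precsim_1$. This relation is implicit in \cite{Whi} and in the treatment of quasipure ideals in \cite[Section~4]{Ideals}. For any relation $\rho$, we denote its $k$-fold composite by $\rho^k$.
\end{parag}

\begin{lemma}\label{lma:chains}
Let $R$ be a ring.
\begin{enumerate}[\rm (i)]
\item One has $a\sqsubset^kb$ if and only if $a\precsim_0u_0\lhd\dots\lhd u_k\precsim_0b$ for some chain of length $k$.
\item $\SR(R)$ is the set of classes of $\sqsubset$-increasing sequences.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): Let $k=1$. If $a\sqsubset b$, use the chain $u\lhd yb$. Conversely, suppose that $u_0\lhd u_1$, $a=ru_0s$ and $u_1=r'bs'$. Since $u_0=u_1r'bs'u_0$, the matrices $p=ru_1r'b$, $y=s'u_1r'$ and $u=s'u_0s$ show that $a\sqsubset b$. In particular, $a'\precsim_0a\sqsubset b\precsim_0b'$ implies $a'\sqsubset b'$. The backward implication for general $k$ follows.

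For the forward implication we use induction. Suppose that $a\sqsubset a'\precsim_0u_0\lhd\dots\lhd u_{k-1}\precsim_0b$, with $k\geq2$. Then $a\sqsubset u_0$, say $a=pu$ and $u=yu_0u$. Hence $a=py(u_0u)$, and
\[
a\precsim_0u_0u\lhd u_0y\lhd u_1\lhd\dots\lhd u_{k-1}\precsim_0b.
\]

(ii): If $x_n=yx_{n+1}x_n$, then $x_n\lhd yx_{n+1}$, so $x_n\sqsubset x_{n+1}$. Conversely, suppose that $x_n=p_nu_n$ and $u_n=y_nx_{n+1}u_n$ for all $n$. Then $u_n=(y_np_{n+1})u_{n+1}u_n$, so $(u_n)$ defines an element of $\SR(R)$. It equals $[(x_n)]$ because $x_n\precsim_0u_n\precsim_1x_{n+1}$.
\end{proof}

\begin{parag}[$k$-dense and $k$-normal rings]\label{par:knormal}
Let $k\geq1$. We say that $R$ is \emph{$k$-dense} if ${\precsim_1^k}={\precsim_1^{k+1}}$ on $M_\infty(R)$, and \emph{$k$-normal} if ${\sqsubset^k}={\sqsubset^{k+1}}$. By Lemma~\ref{lma:chains}, the second definition agrees with the one in the introduction. Dense means $1$-dense, and left normal rings are $2$-normal.

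Every ring with $R^k=R^{k+1}$ is $k$-dense. Indeed, a product of $k$ matrices then has entries in $R^{k+1}$, and so is a product of $k+1$ rectangular matrices over $R$.
\end{parag}

\begin{parag}[Interpolation]\label{par:interp}
For the rest of this section, $(F,\rho)$ is either $(\Lambda,\precsim_1)$ or $(\SR,\sqsubset)$. In both cases:
\begin{enumerate}
\item[(P1)] $\rho$ implies $\precsim_0$, and $a'\precsim_0a\rel b\precsim_0b'$ implies $a'\rel b'$. In particular $\rho^{k+1}\subseteq\rho^k$.
\item[(P2)] $F(R)$ is the set of classes of $\rho$-increasing sequences.
\item[(P3)] $a\relp{k}b$ means that a certain finite system of equations has a solution in $M_\infty(R)$. Thus it is preserved by homomorphisms, and if it holds in a direct limit, then it holds at some stage.
\end{enumerate}
We say that $z\in F(R)$ \emph{interpolates} between $a$ and $b$ if $a\in z\dn$ and $z$ is bounded by $b$. If there is such a $z$, we write $a\relp{\infty}b$. By (P1) and (P2), this implies $a\relp{\ell}b$ for all $\ell$. Note that $a\precsim_0e\precsim_0b$ with $e$ idempotent implies $a\relp{\infty}b$, using the constant sequence $(e)$.
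\end{parag}

\begin{lemma}\label{lma:stab}
If $\rho^k=\rho^{k+1}$ over $R$, then $\rho^k=\rho^\infty$ over $R$.
\end{lemma}
\begin{proof}
We have $\rho^k=\rho^{2k}$. Given $a\relp{k}b$, put $z_0=a$ and choose recursively $z_{n+1}$ with $z_n\relp{k}z_{n+1}\relp{k}b$. Then $[(z_n)]$ interpolates between $a$ and $b$.
\end{proof}

The next two propositions extract the exact conditions behind the proofs of \cite[Theorems~7.8 and~8.2]{Ideals}.

\begin{proposition}\label{prp:single}
The semigroup $F(R)$ belongs to $\Cu$ if and only if, for all $x\in F(R)$ and $a\in x\dn$, there is $b\in x\dn$ with $a\relp{\infty}b$.
\end{proposition}
\begin{proof}
If $F(R)$ belongs to $\Cu$, then (O2) and \eqref{eq:sup} give $z\prec x$ with $a\in z\dn$. We take for $b$ a bound of $z$ in $x\dn$.

Conversely, let $x=[(x_n)]$. Choose recursively $b_n\in x\dn$ with $x_n\precsim_0b_n$ and $b_n\relp{\infty}b_{n+1}$, and let $z_n$ interpolate between $b_n$ and $b_{n+1}$. Then $z_n\prec z_{n+1}\prec x$ and $x=\sup z_n$, so (O2) holds. If $w\ll x$, then $w\leq z_n$ for some $n$, whence $w\prec x$. Thus $\ll$ equals $\prec$, and (O3) follows.
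\end{proof}

\begin{proposition}\label{prp:system}
Let $R=\varinjlim R_\lambda$, with limit maps $\phi_\lambda$, and assume that every $F(R_\lambda)$ belongs to $\Cu$. The following are equivalent:
\begin{enumerate}[\rm (i)]
\item $F(R)$ belongs to $\Cu$ and is the limit of the $F(R_\lambda)$.
\item For all $x\in F(R)$ and $a\in x\dn$, there are $\lambda$ and $a'\relp{\infty}b'$ in $M_\infty(R_\lambda)$ such that $a\precsim_0\phi_\lambda(a')$ and $\phi_\lambda(b')\in x\dn$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $f_\lambda$ and $f_{\mu,\lambda}$ for the induced maps. Assume (i), and choose $x'\ll x$ with $a\in(x')\dn$. By \ref{par:limits}(c), there is $y\in F(R_\lambda)$ with $x'\leq f_\lambda(y)\leq x$. Then $a\precsim_0\phi_\lambda(a')$ for some $a'\in y\dn$, and Proposition~\ref{prp:single} provides $b'\in y\dn$ as required.

Assume (ii). By Proposition~\ref{prp:single}, $F(R)$ belongs to $\Cu$. We check the conditions in \ref{par:limits}, of which (a) is clear. In (b), the element $x'$ is bounded by some $b\in x\dn$, and $\phi_\lambda(b)\precsim_1\phi_\mu(c)$ for some $c\in y\dn$. This relation holds at some stage $\nu$, and then $f_{\nu,\lambda}(x')\prec f_{\nu,\mu}(y)$. In (c), the element $x'$ is bounded by some $a\in x\dn$. Take $a',b'$ as in (ii), and let $y\in F(R_\lambda)$ interpolate between them. Then $x'\leq f_\lambda(y)\leq x$.
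\end{proof}

\begin{theorem}\label{thm:cont}
Let $k\geq1$ and let $R=\varinjlim R_\lambda$.
\begin{enumerate}[\rm (i)]
\item If all $R_\lambda$ are $k$-dense, then so is $R$. In this case $\Lambda(R_\lambda)$ and $\Lambda(R)$ belong to $\Cu$, and $\Lambda(R)=\varinjlim\Lambda(R_\lambda)$.
\item If all $R_\lambda$ are $k$-normal, then so is $R$. In this case $\SR(R_\lambda)$ and $\SR(R)$ belong to $\Cu$, and $\SR(R)=\varinjlim\SR(R_\lambda)$.
\item If all $R_\lambda$ are $k$-dense and $k$-normal, then $\SCu(R)\cong\varinjlim\SCu(R_\lambda)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) and (ii): By (P3), the equality $\rho^k=\rho^{k+1}$ passes to $R$. For any element $x$, over any ring, and any $a\in x\dn$, there is $b\in x\dn$ with $a\relp{k}b$, by (P1) and (P2). Hence each $F(R_\lambda)$ belongs to $\Cu$, by Lemma~\ref{lma:stab} and Proposition~\ref{prp:single}. A relation $a\relp{k}b$ over $R$ lifts to a relation $a'\relp{k}b'$ over some $R_\lambda$, and then $a'\relp{\infty}b'$. Thus Proposition~\ref{prp:system} applies.

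(iii): We use the description of limits in $\SCu$ from the proof of \cite[Theorem~9.1]{Ideals}. The limit is $(\varinjlim\Lambda(R_\lambda),W)$, where $W$ consists of the suprema of weakly increasing sequences in the union $W_0$ of the images of the $\SR(R_\lambda)$. The first component is $\Lambda(R)$ by (i). We have $W\subseteq\SR(R)$, since $\SR(R)$ is closed under such suprema \cite[Theorem~6.4]{Ideals}. By (ii) and \ref{par:limits}(c), each element of $\SR(R)$ is the supremum of an increasing sequence in $W_0$. Hence $W=\SR(R)$.
\end{proof}

\begin{theorem}\label{thm:optimal}
Let $\mathcal K$ be a class of rings closed under the operations $R\mapsto M_n(R)$ and under ultraproducts. The following are equivalent:
\begin{enumerate}[\rm (i)]
\item $F(R)$ belongs to $\Cu$ for all $R\in\mathcal K$.
\item $F$ is $\Cu$-valued and continuous on $\mathcal K$.
\item There is $k$ such that $\rho^k=\rho^{k+1}$ over every $R\in\mathcal K$.
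\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:cont}, only (i)$\implies$(iii) needs proof. Suppose that (iii) fails. For each $k$, choose $R_k\in\mathcal K$ and matrices
\[
a_{k,0}\rel a_{k,1}\rel\cdots\rel a_{k,k}
\]
over $R_k$ such that $a_{k,0}\relp{k+1}a_{k,k}$ is false. Then
\begin{equation}\label{eq:geodesic}
a_{k,0}\relp{m+1}a_{k,m}\quad\text{is false for }1\leq m\leq k,
\end{equation}
as otherwise we could append the remaining $k-m$ steps. Block decomposition identifies $M_\infty(M_n(R_k))$ with $M_\infty(R_k)$. So, after replacing $R_k$ by a matrix ring, we may assume that the $a_{k,m}$, and all the matrices witnessing the $k$ displayed relations, are elements of $R_k$.

Let $R\in\mathcal K$ be the ultraproduct of the $R_k$ along a free ultrafilter, and let $x_m\in R$ be the class of $(a_{k,m})_{k\geq m}$. Then $x_m\rel x_{m+1}$ for all $m\geq0$, so $(x_m)$ defines an element of $F(R)$. If (i) holds, Proposition~\ref{prp:single} gives $m\geq1$ with $x_0\relp{\infty}x_m$, and so $x_0\relp{m+1}x_m$. This relation is witnessed by finitely many equations among finitely many elements of $R$. They hold in $R_k$ for a set of indices $k$ in the ultrafilter, which contradicts \eqref{eq:geodesic}.
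\end{proof}

\begin{remark}\label{rmk:firstorder}
The class of $k$-normal rings is clearly closed under matrix rings. To see that it is closed under ultraproducts, we bound the size of the witnesses. Let $a,b\in M_n(R)$, and let $u_0\lhd\dots\lhd u_k$ satisfy $a=r'u_0s'$ and $u_k=rbs$. We may assume that $r=r1_n$ and $s'=s'1_n$. Then $a=r'r(bsu_0s')$, and
\[
a\precsim_0bsu_0s'\lhd bsu_1r\lhd\dots\lhd bsu_{k-1}r\lhd bsr\precsim_0b
\]
with all terms in $M_n(R)$. Further, if $p,y,u$ witness a relation $a\sqsubset b$ between elements of $M_n(R)$, then so do $1_npyb$, $1_ny1_n$ and $1_nu1_n$. Hence $\sqsubset^k$ is first-order definable on each $M_n(R)$, and $k$-normality is a first-order property.
\end{remark}

\section{Commutative rings of finite dimension}

In this section we prove Theorem~\ref{thmB}. If $R$ is commutative and unital and $\fp$ is a prime ideal, $\rk_\fp(a)$ denotes the rank of the matrix $a$ over the residue field $\kappa(\fp)$. It is monotone with respect to $\precsim_0$.

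\begin{lemma}\label{lma:rank}
Let $R$ be commutative and unital, and let $\fp\subseteq\fq$ be primes. If $a\sqsubset b$, then $\rk_\fq(a)\leq\rk_\fp(a)\leq\rk_\fq(b)$.
\end{lemma}
\begin{proof}
The first inequality is seen by looking at minors. For the second, we may assume that $a\lhd b$ in $M_n(R)$ and that $\fp=0$. Let $r=\rk_\fp(a)$. Since $b$ fixes the columns of $a$, its characteristic polynomial is divisible by $(T-1)^r$ over $\kappa(\fp)$, and hence over $R$. The same is then true over $\kappa(\fq)$, so $\rk_\fq(b)\geq r$.
\end{proof}

\begin{lemma}\label{lma:lift}
Let $R$ be any ring. If $a\lhd b$ and $b^2-b$ is nilpotent, then there is an idempotent $e$ with $a\lhd e\precsim_0b$.
\end{lemma}
\begin{proof}
Suppose that $(b^2-b)^N=0$, and put $e=P(b)$ with $P(T)=1-(1-T^N)^N$. Then $e$ is idempotent, since $(T^2-T)^N$ divides $P^2-P$. Now use that $P(1)=1$ and $P(0)=0$.
\end{proof}

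\begin{parag}[The theorems of Serre and Forster]
Let $R$ be commutative and unital, with Krull dimension at most $d$. We use the following results, in the non-noetherian form that goes back to Heitmann \cite{Hei}; see \cite[Section~6]{CLQ} or \cite[Chapter~XIV]{LQ}.
\begin{enumerate}
\item[(H1)] If a matrix has rank at least $d+1$ at every prime, then some linear combination of its columns is unimodular.
\item[(H2)] A finitely generated projective module of constant rank $r$ is generated by $r+d$ elements.
\end{enumerate}
\end{parag}

\begin{lemma}\label{lma:SF}
Let $R$ be commutative and unital, with Krull dimension at most $d$, and let $r\geq0$.
\begin{enumerate}[\rm (i)]
\item If $\rk_\fq(c)\geq r+d$ for all $\fq$, then $1_r\precsim_0c$.
\item If $a\lhd b$ and $\rk_\fq(b)\leq r$ for all $\fq$, then $a\precsim_0 1_{r+2d}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): Let $r\geq1$. By (H1), there are a row $\ell$ and a column $s$ with $\ell cs=1$. The matrix $c'=c-cs\ell c$ has rank at least $r-1+d$ at every prime, and
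\[
\begin{pmatrix}\ell\\1-cs\ell\end{pmatrix}c\begin{pmatrix}s&1-s\ell c\end{pmatrix}=\begin{pmatrix}1&0\\0&c'\end{pmatrix}.
\]
We conclude by induction on $r$.

(ii): Take $n>r+d$ with $a,b\in M_n(R)$. The matrix $1_n-b$ has rank at least $n-r$ at every prime, so (i) gives $\ell(1_n-b)s=1_{n-r-d}$ for suitable $\ell,s$. The kernel of $\ell(1_n-b)\colon R^n\to R^{n-r-d}$ is thus projective of rank $r+d$, and it contains the columns of $a$. By (H2), it is generated by $r+2d$ elements. Hence $a$ factors through $R^{r+2d}$.
\end{proof}

\begin{theorem}\label{thm:comm}
Let $R$ be a commutative unital ring with Krull dimension at most $d$ and at most $m$ minimal primes. Then $R$ is $k$-normal for $k=(3d+1)(m+1)$.
\end{theorem}
\begin{proof}
Since $k$-normality passes to finite products, we may assume that the spectrum of $R$ is connected. Let $u_0\lhd\dots\lhd u_k$ be a chain. It suffices to find an idempotent $e$ with $u_0\precsim_0e\precsim_0u_k$. Denote by $M_j$ and $\mu_j$ the maximum and the minimum of $\rk_\fq(u_j)$ over all primes $\fq$. Both are nondecreasing in $j$.

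By connectedness, any two primes $\fq_0,\fq$ are linked by inclusions
\[
\fq_0\supseteq\fp_1\subseteq\fq_1\supseteq\fp_2\subseteq\dots\supseteq\fp_m\subseteq\fq_m=\fq,
\]
where the $\fp_i$ are minimal primes, possibly repeated. Applying Lemma~\ref{lma:rank} $m$ times, we obtain $\rk_{\fq_0}(u_j)\leq\rk_\fq(u_{j+m})$. That is,
\begin{equation}\label{eq:spread}
M_j\leq\mu_{j+m}\qquad(j+m\leq k).
\end{equation}

Suppose first that $M_j=M_{j+m+1}$ for some $j\leq k-m-1$, and put $b=u_{j+m+1}$. By \eqref{eq:spread}, the matrices $u_{j+m}$ and $b$ have the same rank at every prime. Since $u_{j+m}\lhd b$, they have the same image over each residue field, and $b$ is the identity on it. So the entries of $b^2-b$ lie in every prime, and $b^2-b$ is nilpotent. Lemma~\ref{lma:lift} now gives $e$.

Otherwise, $M_j$ increases by at least one every $m+1$ steps. As $k-m=1+3d(m+1)$, we get $\mu_k\geq M_{k-m}\geq M_1+3d$. By Lemma~\ref{lma:SF}, $u_0\precsim_0 1_{M_1+2d}\precsim_0u_k$.
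\end{proof}

In particular, $\SR(R)$ belongs to $\Cu$ for every finitely generated commutative unital ring, and $\SR$ is continuous on commutative domains of dimension at most $d$. These cases are not covered by left normality.

\begin{example}\label{exa:poly}
For a field $K$, the ring $R=K[s,t]$ is not left normal.
\end{example}
\begin{proof}
Consider
\[
b=\begin{pmatrix}1&0&0\\s&t&0\\0&s&0\end{pmatrix},\qquad v=\begin{pmatrix}1-t\\s\\s^2\end{pmatrix},\qquad \ell=\begin{pmatrix}-s^2&s&-t\end{pmatrix}.
\]
Then $bv=v$ and $\ell b=0$. Thus $v\lhd b\lhd c$, where $1_3-c$ has first row $\ell$ and its other rows are zero. If $R$ were left normal, \cite[Lemma~7.7]{Ideals} would give an infinite chain $v\lhd d_1\lhd d_2\lhd\cdots$ with $d_i\lhd c$ for all $i$. The columns of $d_i$ lie in $\ker\ell\subseteq R^3$. Their spans over $K(s,t)$ stabilize, so some $d_i$ is idempotent. Its image is a direct summand $P$ of $R^3$ with $v\in P\subseteq\ker\ell$.

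Projective $R$-modules of rank one are free. If $P$ has rank one, then $v$ is a multiple of a unimodular column. If $P$ has rank two, then $\ell$ is a multiple of a unimodular row. The entries of $v$ have no common factor, nor do those of $\ell$, so one of $v,\ell$ is unimodular. But $v$ vanishes at $(s,t)=(0,1)$ and $\ell$ vanishes at $(0,0)$.
\end{proof}

\section{C*-algebras and exchange rings}

In this section we prove Theorem~\ref{thmC}. Its first part follows from a single equation.

\begin{parag}[Property (G)]\label{par:G}
We say that $R$ has \emph{property} (G) if, for all $n$ and all $b\in M_n(R)$, there are $r,s\in M_n(R^+)$ with
\[
(1-rb)\bigl(1-s(1-b)\bigr)=0.
\]
For $n=1$ and commutative unital rings, this equation is Contessa's characterization of Gelfand rings \cite{Con}. If $R$ is unital, it suffices to solve it inside $M_n(R)$, since $R^+\cong\Z\times R$.

We will always write $u=1-s(1-b)$. Then $u=rbu$ lies in $M_n(R)$, and
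\begin{equation}\label{eq:G}
u\lhd rb,\qquad\text{while}\qquad a\lhd b\implies a\lhd u.
\end{equation}
\end{parag}

\begin{proposition}\label{prp:G}
Exchange rings and C*-algebras have property {\rm (G)}. So does the ring $C(X)$ of all real or complex continuous functions on a topological space $X$.
\end{proposition}
\begin{proof}
If $R$ is an exchange ring, then so is $M_n(R)$; see \cite{Ara}. Thus there are $r,s'\in M_n(R)$ and an idempotent $e$ with $e=rb$ and $1-e=(1-s')(1-b)$. With $s=1-s'$, the equation becomes $(1-e)e=0$.

Let $A$ be a C*-algebra and $b\in M_n(A)$. We work in $M_n(\C\oplus A)$, and put $h=(1-b)^*(1-b)$. Choose continuous functions $f,g\colon[0,\infty)\to[0,1]$ such that $f=1$ near $0$, $f=0$ on $[1/4,\infty)$, $g=1$ on $[0,1/4]$, and $g=0$ on $[1/2,\infty)$. Put $f_1(\tau)=(1-f(\tau))/\tau$ and
\[
s=f_1(h)(1-b)^*,\qquad w=1-(1-b)g(h).
\]
Then $1-s(1-b)=f(h)$. Since $\|(1-b)g(h)\|^2=\|hg(h)^2\|\leq1/2$, the element $w$ is invertible. Since $gf=f$, we have $wf(h)=bf(h)$. So $r=w^{-1}$ satisfies $(1-rb)f(h)=0$. The scalar part of $h$ is $1$, whence $r,s\in1+M_n(A)\subseteq M_n(A^+)$.

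For $A=\C$, these $r$ and $s$ depend continuously on $b$, and are real if $b$ is real. Applying the formulas pointwise settles the case of $C(X)$.
\end{proof}

Let $I$ be a two-sided ideal of $R$. By \cite[Lemma~4.7]{Ideals}, $\SR(I)$ is the set of $z\in\SR(R)$ with $z\dn\subseteq M_\infty(I)$. The quotient $\SR(R)/\SR(I)$ is the antisymmetrization of the preorder given by $x\leq y+z$ for some $z\in\SR(I)$. For closed ideals of C*-algebras, the last assertion below corresponds, through Theorem~\ref{thm:Cstar}, to the exactness theorem of \cite{CRS}.

\begin{theorem}\label{thm:G}
Let $R$ have property {\rm (G)}. Then $R$ is left normal and $1$-normal. For every two-sided ideal $I$, the quotient map induces an isomorphism of ordered monoids $\SR(R)/\SR(I)\cong\SR(R/I)$.
\end{theorem}
\begin{proof}
If $a\lhd b$, then $a\lhd u\lhd rb\precsim_0b$ by \eqref{eq:G}. Hence $R$ is $1$-normal. If in addition $b\lhd c$, then $a\lhd bu\lhd br\lhd c$, so $R$ is left normal.

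Denote by $\pi$ the quotient map and the maps it induces. Clearly $\pi(\SR(I))=0$. Suppose that $x,y\in\SR(R)$ satisfy $\pi(x)\leq\pi(y)$, and let $a\in x\dn$. By Lemma~\ref{lma:chains}, $a\precsim_0a'\lhd a''$ with $a''\in x\dn$. Since $\pi(a'')\in\pi(y)\dn$, we can write $a''=c+b$ with $c\in y\dn$ and $b\in M_\infty(I)$. Apply (G) to $b$, in a matrix ring containing all these elements. As $(1-b)a'=ca'$, we obtain
\[
a'=ua'+sca'\precsim_0c\oplus u.
\]
Since $u\sqsubset b$ and $R$ is $1$-normal, some $z\in\SR(R)$ interpolates between $u$ and $b$, by Lemma~\ref{lma:stab}. Then $z\in\SR(I)$ and $a\in(y+z)\dn$. Doing this for each term of a sequence representing $x$ gives elements $z_n\in\SR(I)$ with $x\leq y+\sup_n(z_1+\dots+z_n)$. Hence the induced map is an order-embedding.

To prove surjectivity, let $\xi\in\SR(R/I)$ and $\alpha\in\xi\dn$. Write $\alpha\precsim_0\alpha'\lhd\pi(b)$ with $\pi(b)\in\xi\dn$, and apply (G) to $b$. Then $\alpha'\lhd\pi(u)$. If $z\in\SR(R)$ interpolates between $u$ and $b$, we get $\alpha\in\pi(z)\dn$ and $\pi(z)\prec\xi$. Using this recursively, we find $z_n\in\SR(R)$ such that $(\pi(z_n))$ is increasing with supremum $\xi$. By the previous paragraph, $z_n\leq z_{n+1}+w_n$ with $w_n\in\SR(I)$. The sequence $(z_n+w_1+\dots+w_{n-1})$ is increasing, and its supremum is mapped to $\xi$.
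\end{proof}

\begin{parag}[The semigroup $\Cu(A)$]\label{par:CuA}
Let $A$ be a C*-algebra. The $\Cu$-semigroup $\Cu(A)$ consists of the Cuntz classes $[h]$ of positive elements in the stabilization of $A$. We use the following standard facts; see \cite{CEI,GP,Ror}. One has $[(h-\varepsilon)_+]\ll[h]=\sup_j[(h-1/j)_+]$ and $[h^2]=[h]$. Each element is the supremum of an increasing sequence of classes from $M_\infty(A)_+$. If $h,h'\in M_n(A)_+$ and $[h]\leq[h']$, then for each $\varepsilon>0$ there is $r\in M_n(A)$ with $(h-\varepsilon)_+=rh'r^*$. Finally, $a\precsim_0b$ implies $[a^*a]\leq[b^*b]$.

It follows, as in \cite{Ring}, that
\[
\psi\colon\SR(A)\to\Cu(A),\qquad\psi([(x_n)])=\sup\nolimits_n[x_n^*x_n],
\]
is a monoid morphism that preserves order and suprema of increasing sequences. It is natural with respect to $*$-homomorphisms.
\end{parag}

\begin{lemma}\label{lma:cut}
If $a\sqsubset b$ in $M_\infty(A)$, then $a\precsim_0(b^*b-\varepsilon)_+$ for some $\varepsilon>0$.
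\end{lemma}
\begin{proof}
Write $a=pu$ and $u=ybu$ in some $M_n(A)$, and put $h=b^*b$. Choose $\varepsilon>0$ with $3\varepsilon\|y\|^2<1$, and a continuous $g\colon[0,\infty)\to[0,1]$ which is $0$ on $[0,2\varepsilon]$ and $1$ on $[3\varepsilon,\infty)$. The element $t=yb(1-g(h))$ satisfies $\|t\|^2\leq3\varepsilon\|y\|^2<1$, and $(1-t)u=yb\,g(h)u$. Therefore
\[
a=p(1-t)^{-1}yb\,g(h)\,u\precsim_0g(h).
\]
By functional calculus, $g(h)\precsim_0(h-\varepsilon)_+$.
\end{proof}

\begin{theorem}\label{thm:Cstar}
For every C*-algebra $A$, the map $\psi\colon\SR(A)\to\Cu(A)$ is an isomorphism.
\end{theorem}
\begin{proof}
Let $x=[(x_n)]$ and $y=[(y_n)]$ be given by $\sqsubset$-increasing sequences, and suppose that $\psi(x)\leq\psi(y)$. Fix $n$, and put $h=x_{n+1}^*x_{n+1}$. By Lemma~\ref{lma:cut}, $x_n\precsim_0(h-2\varepsilon)_+$ for some $\varepsilon>0$. Since $[(h-\varepsilon)_+]\ll[h]\leq\psi(y)$, there is $m$ with $[(h-\varepsilon)_+]\leq[y_m^*y_m]$. Hence $(h-2\varepsilon)_+=ry_m^*y_mr^*$ for some $r$, and so $x_n\precsim_0y_m$. Thus $x\leq y$, and $\psi$ is an order-embedding.

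Given $h\in M_\infty(A)_+$, put $h_j=(h-1/j)_+$. If $g$ is continuous, equal to $1$ on $[1/j,\infty)$ and to $0$ near $[0,1/(j+1)]$, then $h_j\lhd g(h)\precsim_0h_{j+1}$. So $(h_j)$ defines an element of $\SR(A)$, whose image is $[h]$. As $\psi$ is an order-embedding that preserves suprema, it is surjective.
\end{proof}

Recall that an ideal $I$ is \emph{quasipure} if each $x\in M_\infty(I)$ satisfies $x\precsim_1y\lhd b$ for some $y,b\in M_\infty(I)$. These are exactly the trace ideals of projective modules; see \cite[4.4 and Lemma~4.5]{Ideals}. The Pedersen ideal $\Ped(J)$ of a C*-algebra $J$ is its smallest dense ideal, and it contains $(h-\varepsilon)_+$ for all $h\in J_+$ and $\varepsilon>0$; see \cite[Section~5.6]{Ped}.

\begin{corollary}\label{cor:Ped}
The quasipure ideals of a C*-algebra $A$ are exactly the ideals $\Ped(J)$, where $J$ is a closed ideal of $A$.
\end{corollary}
\begin{proof}
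Let $I$ be quasipure, with closure $J$. Since $I=I^2$, it is a linear subspace, and so $\Ped(J)\subseteq I$. If $x\in I$, then $x\sqsubset b$ for some $b\in M_n(I)$. By Lemma~\ref{lma:cut}, $x\precsim_0h$ with $h=(b^*b-\varepsilon)_+$. Now $h\in\Ped(M_n(J))\subseteq M_n(\Ped(J))$, and $h=ghg$ for some $g\in M_n(J)$. Hence $x\in\Ped(J)$, and $I=\Ped(J)$.

Conversely, let $J$ be closed. By \cite[Remark~4.13]{Ideals}, there is a quasipure ideal $I\subseteq J$ with $\SR(I)=\SR(J)$. For $h\in J_+$, the sequence $((h-1/j)_+)_j$ defines an element of $\SR(J)$, so its terms lie in $I$. Thus $I$ is dense in $J$, and $I=\Ped(J)$ by the first part.
\end{proof}

\begin{remark}
Over a ring of stable rank one, Cuntz equivalence of countably generated projective modules is isomorphism \cite{APQ}. So, by Theorem~\ref{thm:Cstar}, if a C*-algebra $A$ has stable rank one, then $\Cu(A)$ classifies these modules up to isomorphism.
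\end{remark}

\section{Rings whose Cuntz semigroup is not in $\Cu$}

In this section we prove Theorem~\ref{thmD}. The first two examples also show that Theorem~\ref{thm:comm} needs both commutativity and the finiteness of the set of minimal primes. Throughout, $K$ is a field. Note that, in a unital ring, every $x\in\SR(R)$ satisfies $x\leq\sup_n[1_n]$. Therefore
\begin{equation}\label{eq:bounded}
z\ll x\implies z\leq[1_n]\text{ for some }n.
\end{equation}

The first ring is a pullback of the kind used by Herbera and P\v{r}\'ihoda in \cite{HP}, and the element $x$ comes from Whitehead's construction of projective modules \cite{Whi}.

\begin{example}\label{exa:noeth}
There is a unital prime noetherian semilocal ring $R$ with a nonzero element $x\in\SR(R)$ such that $z\ll x$ only for $z=0$. In particular, (O2) fails.
\end{example}
\begin{proof}
Let $D$ be the ring of rational functions in $K(t)$ that are regular at $0$ and $1$, and put
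\[
R=\left\{f\in M_2(D)\;\middle|\;f(0)=\begin{pmatrix}\alpha&0\\0&\beta\end{pmatrix},\ f(1)=\begin{pmatrix}\alpha&0\\0&\alpha\end{pmatrix}\text{ for some }\alpha,\beta\in K\right\}.
\]
We regard $\alpha,\beta$ as homomorphisms $R\to K$. The ring $C=\{f\in D\mid f(0)=f(1)\}$ is local, and it is noetherian because $D=C+Ct$. So $R$ is a module-finite $C$-algebra, hence noetherian and semilocal. It is prime because it contains the ideal $qM_2(D)$ of $M_2(D)$, where $q=t(1-t)$.

Put $h=3t^2-2t^3$, so that $h-h^2=q^2g$ with $g=(3-2t)(1+2t)$. The elements $a=\operatorname{diag}(1,h)$, $b=qE_{21}$ and $c=qgE_{12}$ of $R$ satisfy $a^2+bc=a$, $ac=c$ and $ba=b$. Hence
\[
a\precsim_0\begin{pmatrix}a\\c\end{pmatrix}\lhd\begin{pmatrix}a&b\\0&a\end{pmatrix}=\begin{pmatrix}1&b\\0&1\end{pmatrix}\begin{pmatrix}a&0\\0&a\end{pmatrix}.
\]
Thus $a\sqsubset a\oplus a$, and $x=[(a^{\oplus2^i})_i]$ is a nonzero element of $\SR(R)$. Since $\beta(a)=0$, the map $\beta$ vanishes on $x\dn$.

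Suppose that $0\neq z\ll x$. Write $z=[(z_i)]$ with $z_i\sqsubset z_{i+1}$ and $z_1\neq0$, and let $r_i$ be the rank of $\alpha(z_i)$. By \eqref{eq:bounded}, the sequence $(r_i)$ is bounded. Viewed as a matrix over $D$, each $z_i$ has rank $r_i$ at $t=0$ and rank $2r_i$ at $t=1$. Its rank over $K(t)$ is therefore at least $\max\{1,2r_i\}$. By Lemma~\ref{lma:rank}, $r_{i+1}\geq\max\{1,2r_i\}$ for all $i$, a contradiction.
\end{proof}

The next ring is obtained by attaching convergent sequences to an infinite chain of affine lines, like the one in \cite[Example~9.2]{Ideals}.

\begin{example}\label{exa:comm}
There is a commutative unital ring $R$ of Krull dimension at most one such that $\SR(R)$ fails (O2).
\end{example}
\begin{proof}
Let $R$ be the $K$-algebra of families $(f_n,c_{n,j})_{n,j\geq1}$, with $f_n\in K[t]$ and $c_{n,j}\in K$, such that:
\begin{enumerate}[(1)]
\item $f_n(1)=f_{n+1}(0)$ for all $n$;
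\item for each $n$, one has $c_{n,j}=f_n(0)$ for all but finitely many $j$;
\item there is $\gamma\in K$ such that, for all large $n$, $f_n=\gamma$ and $c_{n,j}=\gamma$ for every $j$.
\end{enumerate}
Each finitely generated subalgebra embeds in a finite power of $K[t]$, so $R$ has dimension at most one. We regard $f_n$ and $c_{n,j}$ as homomorphisms on $R$.

Define $w_i\in R$ by $f_n=1$ for $n<i$, $f_i=1-t$, $f_n=0$ for $n>i$, and $c_{n,j}=f_n(0)$. Then $w_i\lhd w_{i+1}$, and we put $x=[(w_i)]$. If (O2) holds, there is $z=[(z_n)]\ll x$ with $w_1\precsim_0z_1\sqsubset z_2\sqsubset\cdots$. The matrix $f_1(z_1)$ is nonzero at $t=0$. If $f_n(z_n)$ is nonzero at $0$, then $f_n(z_{n+1})$ is nonzero at $1$ by Lemma~\ref{lma:rank}, and so $f_{n+1}(z_{n+1})$ is nonzero at $0$. By induction and (2), for each $n$ there is $j_n$ with $c_{n,j_n}(z_n)\neq0$.

Let $w_i^{(m)}\in R$ be obtained from $w_i$ by setting the coordinates $c_{n,j_n}$ with $n>m$ equal to zero. Then $w_i^{(m)}\lhd w_{i+1}^{(m')}$ for $m'\geq m$, and $w_m^{(m)}=w_m$. Thus the elements $y_m=[(w_i^{(m)})_i]$ of $\SR(R)$ increase, and $x\leq\sup y_m$. Hence $z\leq y_m$ for some $m$. This is impossible, as $c_{m+1,j_{m+1}}$ vanishes on $y_m\dn$ but not on $z_{m+1}$.
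\end{proof}

\begin{example}\label{exa:Lambda}
There is a ring $R$ such that $\Lambda(R)$ fails (O2).
\end{example}
\begin{proof}
Consider matrices over $K[t,t^{-1}]$ indexed by $\{-,+\}\cup\{1,2,\dots\}$. Put $J=K[t,t^{-1}]E_{-,+}$ and
\[
\begin{split}
R={}&J\oplus tK[t]E_{-,-}\oplus tK[t]E_{+,+}\\
&\oplus\bigoplus_{n\geq1}\bigl(t^{-n}K[t]E_{-,n}\oplus K[t]E_{n,n}\oplus K[t]E_{n,+}\bigr).
\end{split}
\]
This is a ring, and $J$ is an ideal. Put $x_n=t^{-2n}E_{-,+}$ and $e_n=E_{1,1}+\dots+E_{n,n}$. Then
\[
x_n=(tE_{-,-})x_{n+1}(tE_{+,+})=(t^{-2n}E_{-,2n})e_{2n}E_{2n,+}.
\]
So $x=[(x_n)]$ is a nonzero element of $\Lambda(R)$, and $x\leq\sup_n[e_n]$.

If $z=[(z_i)]\ll x$, then $z\leq x$ and $z\leq[e_n]$ for some $n$. Writing $J_m=t^mK[t]E_{-,+}$, we see that the entries of every $z_i$ lie in $J\cap Re_nR\subseteq J_{-n}$. Since $RJ_mR\subseteq J_{m+2}$ and $z_i\precsim_1z_{i+1}$ for all $i$, these entries lie in $\bigcap_mJ_m=0$. Thus $z=0$, and (O2) fails at $x$.
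\end{proof}

For noetherian rings, the phenomenon behind Example~\ref{exa:noeth} is the only obstruction. In the module picture \cite[Theorem~A]{Ring}, condition (iii) below says that every countably generated projective module is Cuntz equivalent to a direct sum of finitely generated ones.

\begin{theorem}\label{thm:noeth}
Let $R$ be a unital right noetherian ring. The following are equivalent:
\begin{enumerate}[\rm (i)]
\item $\SR(R)$ is an abstract $\Cu$-semigroup.
\item $\SR(R)$ belongs to $\Cu$.
\item Every element of $\SR(R)$ is the supremum of an increasing sequence of classes of idempotent matrices.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{prp:single} shows that (iii) implies (ii), and clearly (ii) implies (i). Assume (i), and let $x\in\SR(R)$ and $a\in x\dn$. It suffices to find an idempotent $e\in x\dn$ with $a\precsim_0e$.

Choose $z\ll x$ with $a\in z\dn$. By \eqref{eq:bounded}, $z\leq[1_n]$ for some $n$. By Lemma~\ref{lma:chains}, for every $\ell$ there is a chain $u_0\lhd\dots\lhd u_\ell$ in $z\dn$ with $a\precsim_0u_0$. Let $N$ be the prime radical of $R$, which is nilpotent, and let $Q$ be the semisimple classical right quotient ring of $R/N$. The column spaces of the $u_i$ over $Q$ increase with $i$. Their lengths are at most that of $Q^n$, because $u_i\precsim_0 1_n$. So, for large $\ell$, some $u_i$ and $u_{i+1}$ have the same column space. Then $u_{i+1}$ is idempotent over $Q$, and hence modulo $N$. Lemma~\ref{lma:lift} gives $e$.
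\end{proof}

The next result rests on the known behaviour of large projective modules over integral group rings; see \cite{Aka,Lin,Swan63}.

\begin{corollary}\label{cor:ZG}
Let $G$ be a finite group. Then $\SR(\Z G)$ is an abstract $\Cu$-semigroup if and only if $G$ is solvable.
\end{corollary}
\begin{proof}
If $G$ is solvable, every projective $\Z G$-module is finitely generated or free \cite{Swan63}. So Theorem~\ref{thm:noeth}(iii) holds.

Otherwise $G$ has a nontrivial perfect normal subgroup $H$, and the kernel $I$ of $\Z G\to\Z[G/H]$ is a nonzero idempotent ideal. By \cite[Corollary~4.6 and Lemma~4.8]{Ideals}, $\SR(I)\neq0$. If Theorem~\ref{thm:noeth}(iii) held, there would be a nonzero idempotent matrix over $I$. Its image would be a nonzero finitely generated projective module $P$ with $P\otimes_{\Z G}\Z=0$. This contradicts Swan's theorem that $\mathbb Q\otimes P$ is a free $\mathbb QG$-module \cite{Swan60}.
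\end{proof}

We close by showing that continuity cannot be restored by redefining the invariant outside the left normal rings.

\begin{theorem}\label{thm:nogo}
Let $\mathcal C$ be a full subcategory of rings that contains the left normal rings and the finitely generated commutative unital rings. There is no continuous functor $\Phi\colon\mathcal C\to\Cu$ whose restriction to left normal rings is naturally isomorphic to $\SR$.
\end{theorem}
\begin{proof}
Suppose that $\Phi$ exists, and identify it with $\SR$ on left normal rings. By Theorem~\ref{thm:G}, these include $A=C([0,1],\C)$ and all local rings, the latter being exchange rings. For a field, rank identifies $\SR$ with $\N\cup\{\infty\}$, compatibly with field extensions.

Let $B$ be a finitely generated unital subring of $A$, and let $\xi\in\Phi(B)$. For a prime $\fp$ of $B$, let $r(\fp)\in\N\cup\{\infty\}$ be the image of $\xi$ in $\Phi(\kappa(\fp))$. If $\fp\subseteq\fq$, the maps from $B$ to $\kappa(\fp)$ and $\kappa(\fq)$ factor through the local ring $B_\fq$. Writing the image of $\xi$ in $\SR(B_\fq)$ as $[(x_n)]$ with $x_n\sqsubset x_{n+1}$, we get from Lemma~\ref{lma:rank} that
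\[
r(\fp)=\sup\nolimits_n\rk_\fp(x_n)=\sup\nolimits_n\rk_\fq(x_n)=r(\fq).
\]
As $B$ is noetherian and has no nontrivial idempotents, any two primes are linked by finitely many inclusions. So $r$ is constant.

Let $\mathrm{ev}_0,\mathrm{ev}_1\colon A\to\C$ be the evaluations at the endpoints. Their restrictions to $B$ factor through residue fields, so $\Phi(\mathrm{ev}_0)$ and $\Phi(\mathrm{ev}_1)$ agree on the image of $\Phi(B)$. Since $A$ is the direct limit of such subrings, continuity gives $\SR(\mathrm{ev}_0)=\SR(\mathrm{ev}_1)$. But the class of $((t-1/j)_+)_j$ has rank $0$ at $t=0$ and rank $1$ at $t=1$.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:comm}, we may take for $\mathcal C$ the rings that are $k$-normal for some $k$. Thus $\SR$ is $\Cu$-valued on this class but is not continuous on it. So the uniformity of $k$ in Theorem~\ref{thm:cont} is essential, and the classes of $k$-normal rings do not stabilize.
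\end{remark}

\end{document}
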